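\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\p}{\partial}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Ldiv}{L^2_{\mathrm{div}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On exponential instability of the ABC flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we prove that the Arnold--Beltrami--Childress flow is an exponentially unstable equilibrium of the Euler equation, in the linear sense, if and only if at least two of its three coefficients are non-zero. This was known for flows with stagnation points and for flows close to integrable ones. We also find the order of the growth rate in the whole range of parameters: if $A\geq B\geq C\geq 0$, then the exponent of the essential spectral radius is comparable to $\sqrt{AB}\log(eA/B)$. The proof rests on a non-perturbative construction of a hyperbolic closed streamline, and on an analysis of short waves along an elliptic one.
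\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with stability of the ABC flows
\begin{equation}\label{e:abc}
u(\bx) = (A\sin z + C\cos y,\ B\sin x + A\cos z,\ C\sin y + B\cos x),
\end{equation}
where $\bx=(x,y,z)$ belongs to the torus $\T^3 = \R^3/2\pi\Z^3$. They satisfy $\curl u = u$, and so are steady solutions of the incompressible Euler equation. Since the work of Arnold \cite{A65,A72} they have served as the standard example of a genuinely three-dimensional equilibrium, see also \cite{Dombre}. Small perturbations of $u$ obey the linear system
\begin{equation}\label{e:lin}
\begin{split}
v_t + u\cdot\nabla v + v\cdot\nabla u + \nabla \pi &= 0,\\
\nabla\cdot v &= 0,
\end{split}
\end{equation}
which generates a $C_0$-group $G_t$ on the space $\Ldiv$ of solenoidal fields with finite energy. We call $u$ exponentially unstable if the spectral radius of $G_t$, $t>0$, exceeds $1$. By symmetry it is enough to consider
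\begin{equation}\label{e:order}
A\geq B\geq C\geq 0, \qquad A>0.
\end{equation}

Friedlander and Vishik \cite{FV} proved that exponential stretching along a single streamline makes a steady flow exponentially unstable. This settles the case $B^2+C^2\geq A^2$, in which \eqref{e:abc} has stagnation points. In the range $B^2+C^2<A^2$ there are none, and one has to locate a stretching trajectory of a system that cannot be integrated in general. Friedlander, Gilbert and Vishik \cite{FGV} and Chicone \cite{Chicone} did so by perturbation from the integrable family $C=0$; see also \cite{ZKLH} and the recent paper \cite{SL} on periodic and chaotic streamlines. Etnyre and Ghrist \cite{EG} used contact homology to show that all eigenfields of the curl on $\T^3$ with non-zero eigenvalue are unstable for a generic Riemannian metric. Their argument requires the closed streamlines to be non-degenerate, and their generic set does not contain the flat metric. To our knowledge, the question of which ABC flows are exponentially unstable has remained open since \cite{FGV}.

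We prove two results. To state them, write the essential spectral radius of $G_t$ on $\Ldiv$ as $e^{t\mu}$. First, we show that for all coefficients \eqref{e:order}
\begin{equation}\label{e:main1}
\mu \geq 3^{-1/4}\sqrt{AB}.
\end{equation}
The remaining case $B=C=0$ is a shear flow, which has no exponential growth. So, $u$ is exponentially unstable exactly when at least two of its coefficients are non-zero, Theorem~\ref{t:main}.

Second, we determine $\mu$ up to a bounded factor. There are absolute constants $c_1,c_2>0$ such that
\begin{equation}\label{e:main2}
c_1\sqrt{AB}\,\log\frac{eA}{B} \ \leq\ \mu\ \leq\ c_2\sqrt{AB}\,\log\frac{eA}{B}
\end{equation}
whenever $B>0$, Theorem~\ref{t:rate}. The smallest coefficient thus has no effect on the order of growth. The Lyapunov exponents of the streamlines are $O(\sqrt{AB})$, so near the shear flow short waves grow much faster than fluid particles separate.

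Our starting point is the geometric optics method of Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}. It attaches to \eqref{e:lin} the bicharacteristic-amplitude system
\begin{equation}\label{bas}
\left\{\begin{aligned}
\bx' &= u(\bx),\\
\xi' &= -\p u^\top(\bx)\,\xi,\\
b' &= -\p u(\bx)\, b + 2\,\frac{\xi\cdot \p u(\bx)\, b}{|\xi|^2}\,\xi, \qquad b\cdot\xi=0,
\end{aligned}\right.
\end{equation}
where $\p u$ is the Jacobi matrix. The only result we quote about \eqref{e:lin} is Vishik's formula \cite{V}, and its extension to Sobolev spaces by Shvydkoy \cite{S}. For a smooth steady flow on the torus, $m\in\R$ and $t\geq 0$, it reads
\begin{equation}\label{e:vishik}
r_{\ess}(G_t, H^m_{\mathrm{div}}) = e^{t\mu_m}, \qquad
\mu_m = \lim_{t\to\infty}\frac1t \log\sup |\xi(t)|^m|b(t)|,
\end{equation}
where the supremum is over all solutions of \eqref{bas} with $|\xi(0)|=|b(0)|=1$. In particular, $\mu=\mu_0$.

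The main step towards \eqref{e:main1} is Theorem~\ref{t:hyp}, which provides a hyperbolic closed streamline whenever $0<B^2+C^2<A^2$. We find it by shooting between two axes of reversing symmetry, as Xin, Yu and Zlato\v{s} \cite{XYZ} did for $A=B=C$. Shooting alone says nothing about the Floquet multipliers. We therefore carry it out inside a region cut out by the zero sets of the velocity components, which turns out to have no interior tangencies. The components of $u$ then have known signs along the orbit, and these are exactly the signs needed to apply the method of monotone quadratic forms, see Wojtkowski \cite{W}. The logarithm in \eqref{e:main2} has a different origin. It comes from the elliptic instability of Pierrehumbert \cite{P} and Bayly \cite{Bayly} in a strongly flattened vortex tube.

\section{Streamlines of the ABC flow}

\subsection{Symmetries and stagnation points}
A shift of one variable by $\pi$ changes the sign of one coefficient in \eqref{e:abc}, and the shift by $(\pi,\pi,\pi)$ takes $u$ to $-u$. Cyclic permutations of the variables permute the coefficients cyclically. The map $(x,y,z)\mapsto(\frac\pi2-y,\frac\pi2-x,\frac\pi2-z)$ takes the flow with coefficients $(A,B,C)$ to the one with coefficients $(-A,-C,-B)$. All these maps are isometries of $\T^3$, which justifies \eqref{e:order}. Dividing $u$ by $A$ divides $\mu$ by $A$. So, in all proofs below we take
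\[
A=1\geq B\geq C\geq 0.
\]

The following fact is classical, see \cite{Dombre}. We include the proof to record the size of the eigenvalue.

\begin{lemma}\label{l:zero}
If $B^2+C^2\geq 1$, then $u$ has a zero at which $\p u$ is symmetric and has an eigenvalue $\lambda\leq -1$.
\end{lemma}
\begin{proof}
The number $h=\frac12(B^2+C^2-1)$ lies in $[0,C^2]$. Choose $x,y$ with $C\sin y=-B\cos x=\sqrt h$. Then $C^2\cos^2y+B^2\sin^2x=1$, so $u(x,y,z)=0$ for a suitable $z$. At this point $\curl u=0$, and $\p u$ is symmetric and traceless. The sum of squares of its entries is $1+B^2+C^2\geq 2$. If $\lambda$ is an eigenvalue of largest modulus, then the other two cannot have opposite signs and add up to $-\lambda$. Hence this sum is at most $2\lambda^2$, and $|\lambda|\geq1$. A shift by $(\pi,\pi,\pi)$ makes $\lambda$ negative if it is not.
\end{proof}

\subsection{A closed streamline with monotone coordinates}
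In this subsection we assume
\begin{equation}\label{e:range}
0<C\leq B,\qquad B^2+C^2<1.
\end{equation}
Let us make the isometric change of variables $x=-\frac\pi2-p$, $z=-q$. The streamlines are then given by
\begin{equation}\label{e:pyq}
\begin{aligned}
p' &= P, & P&=\sin q - C\cos y,\\
y' &= Y, & Y&=\cos q - B\cos p,\\
q' &= -Q, \qquad & Q&=C\sin y - B\sin p.
\end{aligned}
\end{equation}
Along any solution we have
\begin{align}
P' &= CY\sin y - Q\cos q = B(\sin p\cos q - C\cos p\sin y), \label{e:P}\\
Q' &= CY\cos y - BP\cos p = C\cos y\cos q - B\cos p\sin q, \label{e:Q}\\
Y' &= Q\sin q + BP\sin p. \label{e:Y}
\end{align}
Differentiating the last expressions in \eqref{e:P} and \eqref{e:Q}, and substituting $C\cos y=\sin q-P$ and $B\sin p=C\sin y-Q$ respectively, we find
\begin{align}
P'' &= B\sin q\,(Q\sin p - Y\cos p) + f_1P, \label{e:P2}\\
Q'' &= C\sin y\,(P\sin q - Y\cos q) + f_2Q, \label{e:Q2}
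\end{align}
with some smooth functions $f_1,f_2$ of $(p,y,q)$.

We look for a trajectory joining the line $\{p=y=0\}$ to the line $\{y=\frac\pi2,\ q=0\}$. Let
\[
a_-=\arcsin C,\qquad a_+=\arctan\frac CB=\arcsin\frac{C}{\sqrt{B^2+C^2}}.
\]
By \eqref{e:range}, $0<a_-<a_+\leq\frac\pi4$. Consider the solution starting at $(p,y,q)=(0,0,a)$ with $a\in I=(a_-,a_+)$. Initially,
\begin{equation}\label{e:init}
\begin{gathered}
P=\sin a-C>0,\qquad Q=0,\qquad Q'=C\cos a-B\sin a>0,\\
Y\geq \cos a_+-B>0.
\end{gathered}
\end{equation}
So, there is a largest interval $(0,T)$, $T=T(a)>0$, on which
\begin{equation}\label{e:region}
P>0,\qquad Q>0,\qquad y<\tfrac\pi2.
\end{equation}
On this interval $p$ increases and $q$ decreases. As long as $Y$ stays positive we have $0<y<\frac\pi2$. Then $P>0$ gives $\sin q>0$, and $Q>0$ gives $\sin p<\sin y$. Hence $0<q<a$ and $0<p<y$, and \eqref{e:Y} shows that $Y$ increases. It follows that $Y\geq \cos a_+-B$ on the whole interval. Thus, $T(a)$ is bounded uniformly in $a$, and
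\begin{equation}\label{e:box}
0<p\leq y\leq\tfrac\pi2,\qquad 0\leq q<\tfrac\pi4,\qquad Y>0 \qquad\text{on } (0,T].
\end{equation}

\begin{lemma}\label{l:exit}
Suppose $y(T)<\frac\pi2$. If $P(T)=0$, then $P'(T)<0$. If $Q(T)=0$, then $Q'(T)<0$.
\end{lemma}
\begin{proof}
A function which is positive to the left of $T$ and vanishes at $T$ has a non-positive derivative there. If this derivative is zero, the second derivative is non-negative. So, it suffices to show that at a double zero the second derivative is negative. Note that $\cos p>0$ by \eqref{e:box}.

Let $P=P'=0$. Then $\sin q=C\cos y>0$, and the two forms of \eqref{e:P} give
\[
\frac QY=\tan p=\frac{C\sin y}{\cos q}.
\]
Since $\cos^2q-C^2\sin^2y=1-C^2$, formula \eqref{e:P2} becomes
\[
P''=-B(1-C^2)\,\frac{Y\sin q\cos p}{\cos^2q}<0.
\]
Let $Q=Q'=0$. The two forms of \eqref{e:Q} give $P=Y\tan q$, and by \eqref{e:Q2}
\[
Q''=-CY\sin y\,\frac{\cos 2q}{\cos q}<0,
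\]
because $q<\frac\pi4$.
\end{proof}

\begin{lemma}\label{l:shoot}
There is an $a\in I$ for which $y(T)=\frac\pi2$ and $q(T)=0$.
\end{lemma}
\begin{proof}
Suppose not, and split $I$ into the disjoint sets
\[
I_1=\{a: P(T)=0\},\qquad I_2=\{a: P(T)>0\}.
\]
We show that both are open and non-empty, which is impossible. By continuous dependence on $a$ we have the following two tests for the solution starting from a value $a_0\in[a_-,a_+]$.
\begin{itemize}
\item[(i)] Suppose $Q'(0)>0$, and for some $t_1>0$ we have $Q>0$, $y<\frac\pi2$ on $(0,t_1]$ and $P(t_1)<0$. Then all $a\in I$ near $a_0$ belong to $I_1$.
\item[(ii)] Suppose that for some $t_1>0$ we have $P>0$ on $[0,t_1]$, and $Q(t_1)<0$ or $y(t_1)>\frac\pi2$. Then all $a\in I$ near $a_0$ belong to $I_2$.
\end{itemize}

Let $a_0\in I_1$. Then $y(T)<\frac\pi2$, since otherwise $P(T)=0$ would give $q(T)=0$. By Lemma~\ref{l:exit}, $P'(T)<0$, and then \eqref{e:P} forces $Q(T)>0$. So, (i) applies with $t_1$ slightly larger than $T$. Let $a_0\in I_2$. Either $y(T)=\frac\pi2$ and $y'(T)>0$, or else $Q(T)=0$ and $Q'(T)<0$ by Lemma~\ref{l:exit}. So, (ii) applies. This proves that both sets are open.

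For $a_0=a_-$ we have $P=P'=0$, $P''=-BCY<0$ and $Q'>0$ at $t=0$. So, (i) applies with a small $t_1$, and $I_1\neq\emptyset$.

For $a_0=a_+$ we have $P>0$ and $Q=Q'=0$ at $t=0$, and hence $P=Y\tan q$ as in the previous proof. By \eqref{e:Q2},
\[
Q''(0)=0,\qquad Q'''(0)=-CY^2\,\frac{\cos 2a_+}{\cos a_+}.
\]
If $C<B$, this is negative, and (ii) applies with a small $t_1$. If $C=B$, the solution has $p=y$ and $q=\frac\pi4$ for all time. Then $P=Y\geq 2^{-1/2}-B>0$, and (ii) applies with a large $t_1$. In both cases $I_2\neq\emptyset$.
\end{proof}

\begin{lemma}\label{l:orbit}
There is a closed streamline on $\T^3$ along which
\begin{equation}\label{e:signs}
Y>0,\quad P\sin q\geq0,\quad Q\sin p\geq 0,\quad \cos p\geq\sqrt{2/3},\quad \cos q\geq\sqrt{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Take the solution from Lemma~\ref{l:shoot}. It has $P(T)=0$, so $P'(T)\leq0$, which by \eqref{e:P} means $\sin p(T)\leq C\cos p(T)$. Since $C^2<\frac12$ and $p$ increases, we get $\cos p\geq\sqrt{2/3}$ on $[0,T]$. The other inequalities in \eqref{e:signs} hold on $[0,T]$ by \eqref{e:init}--\eqref{e:box}.

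Each of the maps
\[
R_0(p,y,q)=(-p,-y,q),\qquad R_1(p,y,q)=(p,\pi-y,-q)
\]
takes solutions of \eqref{e:pyq} to solutions with time reversed. Our solution $\gamma$ starts at a fixed point of $R_0$ and arrives at a fixed point of $R_1$. By uniqueness, $\gamma(-t)=R_0\gamma(t)$ and $\gamma(2T-t)=R_1\gamma(t)$. Hence $\gamma(t+4T)=\gamma(t)+(0,2\pi,0)$. The five functions in \eqref{e:signs} are invariant under $R_0$ and $R_1$, so the inequalities hold for all $t$.
\end{proof}

If $C=0$ and $0<B<1$, the conclusion of Lemma~\ref{l:orbit} holds for the straight streamline $p=q=0$.

\subsection{Hyperbolicity}
The first two equations of \eqref{bas} conserve $u\cdot\xi$. So, the monodromy of the $\xi$-equation along a closed streamline leaves the plane $u\cdot\xi=0$ invariant. Its eigenvalues on this plane are the non-trivial Floquet multipliers.

\begin{theorem}\label{t:hyp}
Let $A\geq B\geq C\geq0$ and $0<B^2+C^2<A^2$. Then the flow \eqref{e:abc} has a closed streamline, of some period $T_0$, whose non-trivial multipliers $\Lambda,\Lambda^{-1}$ are real and satisfy
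\[
\frac1{T_0}\log|\Lambda|\geq 3^{-1/4}\sqrt{AB}.
\]
\end{theorem}
\begin{proof}
We use the streamline with properties \eqref{e:signs}. Write $\xi=(-\alpha,\theta,\beta)$ in the coordinates $(p,y,q)$. The adjoint variational equation of \eqref{e:pyq} gives
\[
\alpha'=B\beta\cos p+B\theta\sin p,\qquad \beta'=\alpha\cos q+\theta\sin q.
\]
On the plane $u\cdot\xi=0$ we have $\theta=(P\alpha+Q\beta)/Y$. So,
\begin{equation}\label{e:ab}
\begin{split}
\alpha'&=\frac{BP\sin p}{Y}\,\alpha+B\Big(\cos p+\frac{Q\sin p}{Y}\Big)\beta,\\
\beta'&=\Big(\cos q+\frac{P\sin q}{Y}\Big)\alpha+\frac{Q\sin q}{Y}\,\beta.
\end{split}
\end{equation}
By \eqref{e:Y}, the trace of this system is $Y'/Y$. In particular, its monodromy has determinant $1$. Moreover, the diagonal terms drop out of the derivative of $\alpha\beta/Y$, and \eqref{e:signs} gives
\[
\Big(\frac{\alpha\beta}{Y}\Big)'\geq\frac{B\beta^2\cos p+\alpha^2\cos q}{Y}
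\geq 2\sqrt{B\cos p\cos q}\ \frac{|\alpha\beta|}{Y}\geq 2\chi\,\frac{|\alpha\beta|}{Y},
\]
where $\chi=3^{-1/4}\sqrt B$. So, the solution with $\alpha(0)=\beta(0)=1$ grows at least like $e^{\chi t}$. The spectral radius of the monodromy is therefore at least $e^{\chi T_0}>1$, and the theorem follows.
\end{proof}

\section{Growth of shortwave perturbations}

\subsection{Instability for all coefficients}
Let $M=\p u$. Since $M$ is traceless, we have $Mf\times g+f\times Mg=-M^\top(f\times g)$ for all vectors $f,g$, and the same holds with $M$ and $M^\top$ exchanged. Also, $(M-M^\top)b=\curl u\times b=u\times b$. Two standard properties of \eqref{bas} follow. The vorticity amplitude $w=\xi\times b$ satisfies
\begin{equation}\label{e:w}
w'=Mw-\xi\times(u\times b)=Mw+(u\cdot\xi)\,b.
\end{equation}
If $b,\tilde b$ are two amplitudes over the same $(\bx,\xi)$, then $b\times\tilde b$ is parallel to $\xi$, and so
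\begin{equation}\label{e:wronsk}
\big(\xi\cdot(b\times\tilde b)\big)'=\xi\cdot(M^\top-M)(b\times\tilde b)=0.
\end{equation}

\begin{lemma}\label{l:lower}
If $B>0$, then $\mu\geq3^{-1/4}\sqrt{B}$, and $\mu_m>0$ for every $m\in\R$.
\end{lemma}
\begin{proof}
Let $B^2+C^2\geq1$, and let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $M$ at the zero given by Lemma~\ref{l:zero}. If $b(0)$ and $\xi(0)$ are the $i$-th and $j$-th vectors of an orthonormal eigenbasis, $i\neq j$, then $|\xi|^m|b|=e^{-(\lambda_i+m\lambda_j)t}$. For $m=0$ this gives $\mu\geq1\geq\sqrt B$. For any $m$ the six exponents add up to zero. They do not all vanish, since the $\lambda_i$ are not all equal. So, $\mu_m>0$.

Let $B^2+C^2<1$, and consider the streamline of Theorem~\ref{t:hyp}. If $u\cdot\xi=0$, then \eqref{e:w} reduces to $w'=Mw$. Any $w(0)\perp\xi(0)$ can be prescribed, and $|b|=|w|/|\xi|$. Take first the Floquet solution $\xi$ with multiplier $\Lambda^{-1}$, and $w=u(\bx(t))$. Then $|\xi|^m|b|$ is multiplied by $|\Lambda|^{1-m}$ in each period. For $m=0$ this is the required bound on $\mu$. Next, take for both $\xi$ and $w$ the Floquet solutions with multiplier $\Lambda$. They are orthogonal, because $\xi\cdot w$ is constant. Now the factor is $|\Lambda|^m$. Since $\max\{m,1-m\}\geq\frac12$, we get $\mu_m>0$.
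\end{proof}

\subsection{The amplitude equation near the shear flow}
Let $0<\delta\leq1$ and $C\leq B\leq\delta^2$. From now on all constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. We write $\xi=(k,\xi_3)$ and $b=(b_h,b_3)$ with $k,b_h\in\R^2$, and $f\wedge g=f_1g_2-f_2g_1$. We have
\[
M=M_0+O(\delta^2),\qquad M_0b=b_3\,(s,0),\qquad s=(\cos z,-\sin z).
\]
Let us introduce the slow time $\tau=\delta t$, with derivative denoted by a dot, and the variables
\[
\sigma=\delta\xi_3,\qquad D=\delta^2|\xi|^2=\sigma^2+\delta^2|k|^2,\qquad
\eta=k\wedge b_h,\qquad \zeta=\delta|\xi|^2b_3.
\]
The last two correspond to the Squire and Orr--Sommerfeld variables of parallel flow theory. The $\xi$-equation becomes
\begin{equation}\label{e:ks}
\dot k=-\sigma n+O(\delta|k|),\qquad \dot\sigma=-s\cdot k,\qquad n=\delta^{-2}(-B\sin x,\ C\cos y),
\end{equation}
where $|n|\leq\sqrt2$. From $b\cdot\xi=0$ we obtain
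\begin{equation}\label{e:b}
b_3=\frac{\delta\zeta}{D},\qquad |k|^2|b|^2=\eta^2+\frac{\zeta^2}{D}.
\end{equation}
If $M$ is replaced with $M_0$ in the equations for $\xi$ and $b$, then $(|\xi|^2b_3)'=0$ and $\eta'=(s\wedge k)b_3$. These equations are linear in $M$, so the remainder $M-M_0$ adds $O(\delta^2|\xi|^2|b|)$ to the first identity and $O(\delta^2|\xi||b|)$ to the second. Using \eqref{e:b} we conclude that, as long as $\frac14\leq|k|\leq2$ and $|\sigma|\leq2$,
\begin{equation}\label{e:sys}
\begin{split}
\dot\eta&=(s\wedge k)\,\frac\zeta D+O(|\eta|+|\zeta|),\\
\dot\zeta&=O(D|\eta|+|\zeta|).
\end{split}
\end{equation}

\begin{lemma}\label{l:upper}
If $C\leq B\leq\delta^2\leq 1$, then $\mu\lesssim\delta\log(e/\delta)$.
\end{lemma}
\begin{proof}
It suffices to show that $\log|b|$ increases by $O(\log(e/\delta))$ on any $\tau$-interval $J$ whose length $\ell$ is a small absolute constant. The amplitude equation is homogeneous of degree $0$ in $\xi$, so we may assume $|k|^2+\sigma^2=1$ at the left end of $J$. By \eqref{e:ks}, for small $\ell$ the point $(k,\sigma)$ moves by at most $\frac14$ on $J$.

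If initially $|k|<\frac12$, then $|\sigma|\geq\frac12$ on $J$, and $b\cdot\xi=0$ gives $|b_3|\lesssim\delta|b|$. Hence $(|b|^2)'=-2b\cdot Mb\lesssim\delta|b|^2$, and $\log|b|$ increases by $O(1)$.

Otherwise \eqref{e:sys} holds on $J$. Let $N=|\eta|+|\zeta|/D$. By \eqref{e:b}, $|b|\lesssim N\lesssim|b|/\delta$. By \eqref{e:sys}, almost everywhere
\[
\dot N\lesssim\Big(1+\frac{|\dot D|}{D}\Big)N\lesssim\Big(1+\frac{|\dot\sigma|}{\delta+|\sigma|}\Big)N.
\]
It remains to integrate the last fraction. If $\sigma$ is monotone on $J$, the integral is at most $2\log(1+2/\delta)$. If not, $\dot\sigma$ vanishes somewhere in $J$. Since $z'=O(\delta^2)$, we have $\dot s=O(\delta)$, and \eqref{e:ks} gives $|\ddot\sigma|\lesssim\delta+|\sigma|$. So, $|\dot\sigma|\lesssim\ell R$ on $J$, where $R=\max_J(\delta+|\sigma|)$. For small $\ell$ this implies $\delta+|\sigma|\geq R/2$ on $J$, and the fraction is bounded.
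\end{proof}

We can now prove the first result.

\begin{theorem}\label{t:main}
The flow \eqref{e:abc} is exponentially unstable if and only if at least two of the numbers $A,B,C$ are non-zero. In that case, with the ordering \eqref{e:order} and for all $t>0$,
\[
r_{\ess}(G_t,\Ldiv)\geq\exp\big(3^{-1/4}\sqrt{AB}\;t\big),
\]
and $r_{\ess}(G_t,H^m_{\mathrm{div}})>1$ for every $m\in\R$.
\end{theorem}
\begin{proof}
The zero flow is trivial. In view of \eqref{e:vishik} and Lemma~\ref{l:lower}, only $u=(\sin z,\cos z,0)$ is left. For this flow Lemma~\ref{l:upper} applies with every $\delta$, so $\mu\leq0$. Any spectrum of $G_t$ outside the closed unit disk would then consist of eigenvalues of finite multiplicity. In that case \eqref{e:lin} would have a non-zero solution $e^{\lambda t}v$ with $\re\lambda>0$. By translation invariance we may take $v$ proportional to $e^{i(l_1x+l_2y)}$ with $l\in\Z^2$.

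We claim that $v_3=0$. If $l=0$, then $v_3$ is constant by incompressibility, and the mean of the third equation gives $\lambda v_3=0$. If $l\neq0$, let $U=l_1\sin z+l_2\cos z$. Since $U''=-U$, the Rayleigh equation takes the form
\[
\lambda\Delta v_3+iU(\Delta+1)v_3=0.
\]
As $\lambda+iU$ never vanishes, $v_3$ is smooth. Testing with $(\Delta+1)v_3$ and taking the real part we get
\[
\sum_{j\in\Z^3}|j|^2(|j|^2-1)|\hat v_3(j)|^2=0.
\]
Since $\hat v_3(0)=0$, this means $(\Delta+1)v_3=0$. The equation then gives $\Delta v_3=0$, and the claim follows. But $v_3=0$ implies $v\cdot\nabla u=0$, so the energy of the perturbation is conserved, a contradiction.
\end{proof}

\subsection{Short waves along an elliptic streamline}
We now show that Lemma~\ref{l:upper} is sharp. Let $B=\delta^2$ and $C=\kappa\delta^2$, where $0\leq\kappa\leq1$ and $\delta$ is smaller than a suitable absolute constant $\delta_0$.

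\begin{lemma}\label{l:ell}
There is a solution of the first two equations of \eqref{bas} and a number $\nu=1+O(\delta)$ such that, uniformly in $\tau\in\R$,
\begin{equation}\label{e:circle}
s=(1,0)+O(\delta),\qquad (k_1,k_2,\sigma)=(\cos\nu\tau,\ 1,\ -\sin\nu\tau)+O(\delta).
\end{equation}
\end{lemma}
\begin{proof}
Let $x=\frac\pi2+X$ and $z=\delta Z$. For bounded $(X,Z)$ the streamlines satisfy
\[
X'=\delta Z+O(\delta^2),\qquad Z'=\delta(\kappa\sin y-\sin X),\qquad y'=1+O(\delta^2),
\]
with the remainders estimated in $C^1$. So, the return map from $y=0$ to $y=2\pi$ is
\[
(X,Z)\mapsto(X,Z)+2\pi\delta\,(Z,-\sin X)+O(\delta^2),
\]
again in $C^1$. By the contraction principle it has a fixed point of size $O(\delta)$. Along the resulting closed streamline $X,Z=O(\delta)$. Hence $s=(1,0)+O(\delta)$ and $n=(-1,\kappa\cos y)+O(\delta)$. The period in $\tau$ is $2\pi\delta+O(\delta^3)$.

The monodromy of \eqref{e:ks} is therefore
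\[
\Pi=\Id+2\pi\delta L+O(\delta^2),\qquad L(k_1,k_2,\sigma)=(\sigma,0,-k_1).
\]
The matrix $L$ has simple eigenvalues $0,\pm i$. So, $\Pi$ has one real eigenvalue and a conjugate pair $1\pm2\pi i\delta+O(\delta^2)$, and its spectral projections are within $O(\delta)$ of those of $L$. The real eigenvalue is $1$, because $u\cdot\xi$ is conserved. Since $\det\Pi=1$, the other two are $e^{\pm i\vartheta}$ with a real $\vartheta=2\pi\delta+O(\delta^2)$. Thus, $\Pi^j=e^{j\vartheta L}+O(\delta)$ uniformly in $j\in\Z$. Within one period $(k,\sigma)$ changes by $O(\delta)$. So, the solution starting from $(1,1,0)$ satisfies \eqref{e:circle}, where $\nu$ is $\vartheta$ divided by the period.
\end{proof}

Let us fix this solution. Then \eqref{e:sys} holds for all $\tau$, with $s\wedge k=1+O(\delta)$. Since $\dot\sigma=-\cos\nu\tau+O(\delta)$, the zeros of $\sigma$ form a sequence $\tau_j=\pi j/\nu+O(\delta)$, and
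\begin{equation}\label{e:D}
D\asymp\delta^2+(\tau-\tau_j)^2\qquad\text{for } |\tau-\tau_j|\leq2.
\end{equation}
At these moments the wave vector is horizontal and the wave is strongly amplified by the shear. We have to show that consecutive amplifications do not cancel. By \eqref{e:wronsk}, the two-dimensional space of amplitudes carries the time-independent skew form
\begin{equation}\label{e:W}
W(b,\tilde b)=\delta\,\xi\cdot(b\times\tilde b)=\frac{\eta\tilde\zeta-\tilde\eta\zeta}{|k|^2}=\frac D\sigma\; b_h\wedge\tilde b_h.
\end{equation}
The last two expressions follow by projecting $b\times\tilde b$, which is parallel to $\xi$, on $(k,0)$ and, when $\sigma\neq0$, on $(0,0,1)$. Let $b^j$ be the amplitude with $(\eta,\zeta)=(1,0)$ at $\tau=\tau_j$.

\begin{lemma}\label{l:W}
Uniformly in $j$,
\[
W(b^j,b^{j+1})=-\frac\pi4+O(\delta),\qquad |W(b^{j-1},b^{j+1})|\asymp\frac1\delta.
\]
\end{lemma}
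\begin{proof}
Consider $b=b^j$ on the interval $|\tau-\tau_j|\leq2$. The second equation of \eqref{e:sys}, Gr\"onwall's lemma and \eqref{e:D} give
\[
|\zeta(\tau)|\lesssim D(\tau)\Big|\int_{\tau_j}^\tau|\eta|\Big|.
\]
Inserting this into the first equation and applying Gr\"onwall's lemma again, we find $\eta=O(1)$ and $\zeta=O(D)$. By \eqref{e:b}, $b_h=O(1)$ and $b_3=O(\delta)$. So, $\xi\cdot Mb=O(\delta)$, and the horizontal part of the amplitude equation reads
\[
\dot b_h=-\frac{b_3}{\delta}\,(1,0)+O(\varepsilon),\qquad \varepsilon=\delta+\frac{\delta^2}{D}.
\]
Since $\sigma b_3/\delta=-k\cdot b_h$, $\dot\sigma=-k_1+O(\delta)$ and $k_2=1+O(\delta)$, we obtain
\[
\dot b_2=O(\varepsilon),\qquad \frac{d}{d\tau}(\sigma b_1)=b_2+O(\varepsilon).
\]
The integral of $\varepsilon$ over our interval is $O(\delta)$. At $\tau_j$ we have $b_h=(-k_2,k_1)/|k|^2$ and $\sigma=0$. Hence,
\[
b_2=\frac{(-1)^j}{2}+O(\delta),\qquad \sigma b_1=\frac{(-1)^j}{2}(\tau-\tau_j)+O(\delta).
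\]
At the midpoint of $[\tau_j,\tau_{j+1}]$ these formulas hold for both $b^j$ and $b^{j+1}$, and $D/\sigma=\sigma+O(\delta^2)$. The last expression in \eqref{e:W} gives $W(b^j,b^{j+1})=-\frac14(\tau_{j+1}-\tau_j)+O(\delta)$, which is the first claim.

Let $(\eta_\pm,\zeta_\pm)$ be the values of $(\eta,\zeta)$ for $b^{j\pm1}$ at $\tau_j$. There $|k|^2=2+O(\delta)$, so the first claim and \eqref{e:W} give $\zeta_\pm=\mp\frac\pi2+O(\delta)$. To find $\eta_-$ we follow $b^{j-1}$ on $[\tau_j-\frac32,\tau_j]$. The left end is within distance $2$ of $\tau_{j-1}$, so $\eta,\zeta=O(1)$ there. Let $\zeta^*(\tau)$ be the maximum of $|\zeta|$ from the left end up to $\tau$. The first equation of \eqref{e:sys} and \eqref{e:D} give
\[
|\eta(\tau)|\lesssim 1+\zeta^*(\tau)\int_{\tau_j-3/2}^{\tau}\frac{1}{D}\lesssim\frac{1+\zeta^*(\tau)}{\sqrt{D(\tau)}}.
\]
Then the second equation gives $|\dot\zeta|\lesssim1+\zeta^*$. So, $\zeta$ and $\dot\zeta$ are bounded on the whole interval. Consequently, $\eta=O(D^{-1/2})$ and $\zeta=\zeta_-+O(D^{1/2})$. We now integrate the first equation, and argue in the same way for $b^{j+1}$ backward from $\tau_j+\frac32$. The result is
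\[
\eta_\pm=\mp K_\pm\zeta_\pm+O\Big(\log\frac1\delta\Big),
\]
where $K_\pm\asymp1/\delta$ are the integrals of the positive function $(s\wedge k)/D$ over the two intervals. By \eqref{e:W},
\[
|k(\tau_j)|^2\,W(b^{j-1},b^{j+1})=\eta_-\zeta_+-\eta_+\zeta_-=(K_-+K_+)\,\zeta_-\zeta_++O\Big(\log\frac1\delta\Big).
\]
This proves the second claim.
\end{proof}

\begin{theorem}\label{t:rate}
There are absolute constants $c_1,c_2>0$ such that for all $A\geq B\geq C\geq0$ with $B>0$, and all $t>0$,
\[
c_1\sqrt{AB}\,\log\frac{eA}B\leq\frac1t\log r_{\ess}(G_t,\Ldiv)\leq c_2\sqrt{AB}\,\log\frac{eA}B.
\]
\end{theorem}
\begin{proof}
Let $A=1$ and $\delta=\sqrt B$. The upper bound is Lemma~\ref{l:upper}. For $\delta\geq\delta_0$ the lower bound follows from Lemma~\ref{l:lower}. Let $\delta<\delta_0$. Since the space of amplitudes is two-dimensional,
\[
W(b^{j-1},b^j)\,b^{j+1}+W(b^j,b^{j+1})\,b^{j-1}=W(b^{j-1},b^{j+1})\,b^j.
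\]
Let us pair this identity with $b^0$ and denote $r_j=|W(b^j,b^0)|$. By Lemma~\ref{l:W},
\[
r_{j+1}+r_{j-1}\geq\frac{2c}{\delta}\,r_j,\qquad r_0=0,\quad r_1>0,
\]
with an absolute $c>0$. We may assume $\delta_0\leq\min\{c^2,e^{-1}\}$, so that $c/\delta\geq\delta^{-1/2}>1$. By induction, $r_{j+1}\geq (c/\delta)\,r_j\geq\delta^{-1/2}r_j$ for all $j\geq0$. Evaluating \eqref{e:W} at $\tau_j$ we see that $r_j\lesssim|b^0(\tau_j)|$. In the original time, consecutive moments $\tau_j$ are less than $4/\delta$ apart. So, \eqref{e:vishik} gives
\[
\mu\geq\frac\delta8\log\frac1\delta\gtrsim\sqrt B\,\log\frac eB. \qedhere
\]
\end{proof}

\begin{remark}
By \eqref{e:ks} with $\delta=\sqrt B$, the logarithm of $|(k,\sigma)|$ changes at a rate $O(\delta)$ in the original time. So, all Lyapunov exponents of the flow \eqref{e:abc} are $O(\sqrt{AB})$. The bound of Theorem~\ref{t:hyp} is therefore of the right order, and the logarithm in Theorem~\ref{t:rate} cannot be obtained from the stretching of streamlines alone.
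\end{remark}

The instability found here belongs to the essential spectrum of the group. Our arguments do not decide whether all these flows also have growing eigenmodes, or whether they are nonlinearly unstable in the energy norm.

\end{document}
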